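\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Fut}{{\mathfrak F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\Om}{{\boldsymbol\Omega}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Einstein--Maxwell geometry of quadrilaterals]
{Einstein--Maxwell geometry of labelled quadrilaterals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
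Apostolov and Maschler proved that a compact toric symplectic $4$-orbifold
with $b_2=2$ carries a toric conformally K\"ahler, Einstein--Maxwell metric
with a given conformal factor if and only if it is $K$-polystable, and that
the metric is then ambitoric. We give a short proof, based on one explicit
parametrization of the momentum quadrilateral by the unit square. In these
coordinates the problem is governed by a linear map from a space of dimension
seven to a space of dimension at most five, and it is solved without
distinguishing between the types of ambitoric metrics. We also derive their
momentum map interpretation of the equation directly from the Riemannian
variation formula for scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conformally K\"ahler, Einstein--Maxwell metrics}
Let $(g,J,\omega)$ be a K\"ahler structure on a compact connected manifold or
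orbifold $M$ of real dimension $2m\ge4$, and let $f$ be a positive smooth
function. The following terminology is that of \cite{AM}.

\begin{defn}
The metric $\tilde g=f^{-2}g$ is \emph{conformally K\"ahler,
Einstein--Maxwell} if its Ricci tensor is $J$-invariant and its scalar
curvature $s_{\tilde g}$ is constant.
\end{defn}

If $\nabla$ is the Levi-Civita connection of $g$, then \cite[1.159]{Besse}
\begin{align}
\Ric^{\tilde g}&=\Ric^g+(2m-2)f^{-1}\nabla df+(\text{a function})\,g,
\label{ric}\\
s_{\tilde g}&=f^2s_g+2(2m-1)f\dv\grad f-2m(2m-1)|df|^2.\label{scal}
\end{align}
So the first condition says that $\nabla df$ is $J$-invariant, that is, that
$J\grad f$ is a Killing field. Once such an $f$ is fixed, only the scalar
equation $s_{\tilde g}=\mathrm{const}$ remains. For $m=2$ its solutions satisfy
the Riemannian Einstein--Maxwell equations \cite{ACG1,LeB0,LeB}.

\subsection{Motivation and earlier work}
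Apostolov and Maschler \cite{AM} extended to this equation the momentum map
picture of Fujiki and Donaldson \cite{Fujiki,Do97}, and Donaldson's toric
$K$-stability \cite{Do02}. Their main existence result, \cite[Thm.~5]{AM},
concerns toric $4$-orbifolds whose momentum polygon is a quadrilateral. It says
that $K$-polystability is equivalent to existence, and that every toric solution
is one of the explicit ambitoric metrics of \cite{ACG1}.

Their proof follows Legendre \cite{Legendre} and
Apostolov--Calderbank--Gauduchon \cite{ACG2}. It selects a conic from a pencil
attached to the quadrilateral, and divides into three cases according to how
this conic degenerates. Suitable coordinates are supplied by
\cite{ACG2,Legendre}, and the curvature equation is solved separately for the
product, Calabi and regular ans\"atze.

The CR twist of Apostolov and Calderbank \cite{AC} gives a second route. It turns
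the problem into one about extremal metrics over a projectively equivalent
quadrilateral (see also \cite{Souza}), to which the analysis of \cite{ACG2}
can be applied. The local ans\"atze have been brought into a common framework in
\cite{ACGL,AC,Pucek}. On smooth polarized manifolds there is now also a general
existence theorem in terms of uniform weighted $K$-stability \cite{JP}. It rests
on a priori estimates and does not describe the metric.

\subsection{Outline of the main results}
Our main purpose is to reprove \cite[Thm.~5]{AM} in full. It is
Theorem~\ref{t:main} below. Apart from standard Riemannian formulae, the proof
uses only the description of toric K\"ahler metrics recalled in
Section~\ref{s:toric}. There we also prove that stability is necessary and that
solutions are unique.

The construction is in Section~\ref{s:quad}. Two things make it short. First,
the choice of a conic is replaced by a single positive number, given by
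\eqref{lambda}, which yields coordinates on every quadrilateral. Second, the
identity \eqref{key} shows that in these coordinates all terms of the equation
lie in one space of dimension at most five. This replaces the curvature
computations for the separate ans\"atze. The types of ambitoric metric appear
only in Lemma~\ref{l:normal}, which serves to name the metric found.

The overall plan is not new. Finding a polynomial solution by counting
constraints, and then testing its positivity on functions with one crease, is the
method of \cite{Legendre,ACG2,AM}. Viewing affine functions as bilinear
polynomials is a factorization structure in the sense of \cite[App.~A]{ACG2}.
The map we use is the rational bilinear B\'ezier patch of geometric modelling
(see e.g.\ \cite{SZ}), and our symplectic potential is modelled on the orthotoric
one of \cite{ACGT}.

Section~\ref{s:moment}, which is independent of the rest, gives a short proof
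of the other principal result of \cite{AM}, the momentum map theorem
\cite[Thm.~1]{AM}. Section~\ref{s:further} contains two remarks.

\section{The momentum map}\label{s:moment}

Let $G$ be a compact group of hamiltonian transformations of $(M,\omega)$, and
let $f>0$ be a hamiltonian of some $K\in\mathrm{Lie}(G)$. Denote by
$\cC^G_\omega$ the space of $G$-invariant $\omega$-compatible complex structures.
For $J\in\cC_\omega^G$ let $g=\omega(\cdot,J\cdot)$, and let $s_{J,f}$ be the
scalar curvature of $\tilde g=f^{-2}g$. With $v_\omega=\omega^m/m!$, put
\[
\Om^f_J(\dot J_1,\dot J_2)=\frac12\int_M\tr(J\dot J_1\dot J_2)f^{1-2m}v_\omega,
\qquad (h_1,h_2)_f=\int_Mh_1h_2f^{-1-2m}v_\omega .
\]
The form $\Om^f$ is the integral of the K\"ahler form of
$\mathrm{Sp}(2m,\R)/\mathrm U(m)$ against a fixed measure, so it is formally
K\"ahler. The group $\mathrm{Ham}^G(M,\omega)$ of $G$-equivariant hamiltonian
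transformations acts on $\cC_\omega^G$. A $G$-invariant function $h$, with
hamiltonian vector field $Z=J\grad h$, generates the vector field
$J\mapsto-\mathcal L_ZJ$.

\begin{thm}[{\cite[Thm.~1]{AM}}]\label{t:moment}
The group $\mathrm{Ham}^G(M,\omega)$ preserves $\Om^f$ and $(\cdot,\cdot)_f$,
and $J\mapsto-(s_{J,f},\cdot)_f$ is a momentum map for its action. That is, this
map is equivariant and
\[
(\dot s_{J,f},h)_f=\Om^f_J(-\mathcal L_ZJ,\dot J)
\]
for every variation $\dot J$ in $\cC^G_\omega$ and every $G$-invariant $h$.
\end{thm}

For constant $f$ the following argument is the usual one, see
\cite[\S2.2]{Sz}. The point is to apply it to $\tilde g$ instead of $g$.

\begin{proof}
The group preserves $K$ and $\int_Mfv_\omega$, hence also $f$. This gives the
invariance and the equivariance.

The variation $k=g(\cdot,\dot JJ\cdot)$ of $g$ is $J$-anti-invariant. It is
therefore orthogonal to $g$ and $\nabla df$, and by \eqref{ric} to
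$\Ric^{\tilde g}$. The variation of $\tilde g$ is $\tilde k=f^{-2}k$, so
\cite[1.174]{Besse} gives
\[
\dot s_{J,f}=\dv_{\tilde g}\dv_{\tilde g}\tilde k
-\dv_{\tilde g}\grad_{\tilde g}\tr_{\tilde g}\tilde k
-\ip{\Ric^{\tilde g},\tilde k}_{\tilde g}=\dv_{\tilde g}\dv_{\tilde g}\tilde k .
\]
The conformal change of the Levi-Civita connection yields
\[
f\,\tilde\nabla d(h/f)=\nabla dh-(h/f)\nabla df-g\big(df,d(h/f)\big)\,g,
\]
and the last two terms are orthogonal to $k$. As
$v_{\tilde g}=f^{-2m}v_\omega$, integration by parts gives
\[
(\dot s_{J,f},h)_f
=\int_M\ip{\tilde k,\tilde\nabla d(h/f)}_{\tilde g}\,v_{\tilde g}
=\int_M\ip{k,\nabla dh}_g\,f^{1-2m}v_\omega .
\]
Finally let $P=\nabla\grad h$. Then $-\mathcal L_ZJ=P+JPJ$, and
\[
\tfrac12\tr\big(J(P+JPJ)\dot J\big)=\tr(P\dot JJ)=\ip{k,\nabla dh}_g.\qedhere
\]
\end{proof}

\section{The toric case}\label{s:toric}

From now on $(M,\omega,\T)$ is a compact toric symplectic $4$-orbifold. Its
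momentum image is a polygon $\Delta\subset\R^2$, with interior $\Delta^0$ and
coordinates $\mu_1,\mu_2$. Its labels $\bL=(L_j)$ are affine functions, where $L_j$
is positive on $\Delta^0$ and vanishes on the $j$-th edge \cite{LT}. A
\emph{toric metric} means a $\T$-invariant $\omega$-compatible K\"ahler metric on
$M$. Repeated indices are summed, and commas denote derivatives in $\mu$. We
quote two standard facts.

\smallskip
\noindent(T1) \cite{Guillemin,Abreu0,Abreu}. In suitable action-angle
coordinates over $\Delta^0$, a toric metric has the form
\[
g=\bG_{ij}\,d\mu_id\mu_j+\bH_{ij}\,dt_idt_j,\qquad
\bG=\Hess u,\quad\bH=\bG^{-1},
\]
where $u-\frac12\sum L_j\log L_j$ is smooth on $\Delta$. The function $\bH$
determines $g$ up to an equivariant symplectomorphism, and
$s_g=-\bH_{ij,ij}$.

\smallskip
\noindent(T2) \cite[\S1]{ACGT}. Let $u$ be smooth on $\Delta^0$ with
$\Hess u>0$. Then $\bH=(\Hess u)^{-1}$ comes from a toric metric if and only if it
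extends smoothly to $\Delta$, is nonzero at the interior points of the edges, and
satisfies
\begin{equation}\label{bc}
\bH(dL_j,\cdot)=O(L_j),\qquad\bH(dL_j,dL_j)=2L_j+O(L_j^2)
\end{equation}
along the $j$-th edge, for each $j$.

\smallskip
Fix an affine function $f>0$ on $\Delta$. It is a Killing potential for every
toric metric. We have $\dv\grad f=\bH_{ij,j}f_{,i}$ and
$|df|^2=\bH_{ij}f_{,i}f_{,j}$, so \eqref{scal} becomes
\[
s_{\tilde g}=-f^5(f^{-3}\bH_{ij})_{,ij}.
\]
Let $d\sigma$ be the measure on $\partial\Delta$ with
$|dL_j\wedge d\sigma|=d\mu$ on the $j$-th edge. For every toric metric and every
smooth $\varphi$ on $\Delta$ we have the weighted form of Donaldson's formula
\cite{Do02,AM}:
\begin{equation}\label{parts}
\int_\Delta\frac{\tr(\bH\Hess\varphi)}{f^3}\,d\mu
=2\int_{\partial\Delta}\frac{\varphi}{f^3}\,d\sigma
-\int_\Delta\frac{s_{\tilde g}\,\varphi}{f^5}\,d\mu .
\end{equation}
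To see this, apply the divergence theorem to
$Y_j=f^{-3}\bH_{ij}\varphi_{,i}-(f^{-3}\bH_{ij})_{,i}\,\varphi$. In affine
coordinates in which $\mu_1$ is the label of a given edge, \eqref{bc} gives
$\bH_{11}=\bH_{12}=\bH_{12,2}=0$ and $\bH_{11,1}=2$ on that edge. Hence
$Y_1=-2f^{-3}\varphi$ there, as required.

\begin{defn}[\cite{Do02,AM}]
For continuous $\varphi$ on $\Delta$ let
\[
\Fut(\varphi)=2\int_{\partial\Delta}\frac{\varphi}{f^3}\,d\sigma
-c_0\int_\Delta\frac{\varphi}{f^5}\,d\mu,
\]
where the constant $c_0$ is fixed by $\Fut(1)=0$. We call $(\Delta,\bL,f)$
\emph{$K$-polystable} if $\Fut(\varphi)\ge0$ for all convex piecewise affine
$\varphi$, with equality only when $\varphi$ is affine.
\end{defn}

If $\varphi$ is affine then $\pm\varphi$ are both convex. So $K$-polystability
implies that $\Fut$ vanishes on affine functions.

The next statement is in \cite[\S3]{AM}, and goes back to Zhou--Zhu \cite{ZZ}
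and Guan \cite{Guan} in the extremal case.

\begin{prop}\label{p:necessary}
If $f^{-2}g$ has constant scalar curvature for a toric metric $g$, then
$(\Delta,\bL,f)$ is $K$-polystable. Any two such metrics are equivariantly
isometric.
\end{prop}

\begin{proof}
Taking $\varphi=1$ in \eqref{parts} gives $s_{\tilde g}=c_0$. Hence
\begin{equation}\label{hess}
\Fut(\varphi)=\int_\Delta f^{-3}\tr(\bH\Hess\varphi)\,d\mu
\qquad\text{for all smooth }\varphi.
\end{equation}
Let $\varphi$ be a maximum of finitely many affine functions on $\R^2$. Its
mollifications $\varphi_\varepsilon$ are convex and converge to it uniformly, so
$\Fut(\varphi)=\lim\Fut(\varphi_\varepsilon)\ge0$. Suppose that the limit is zero.
Since $\bH>0$ on $\Delta^0$ and $\Hess\varphi_\varepsilon\ge0$, it follows that
$\Hess\varphi_\varepsilon\to0$ in $L^1_{\rm loc}(\Delta^0)$. The distributional
Hessian of $\varphi$ then vanishes on $\Delta^0$, so $\varphi$ is affine on $\Delta$.

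Let $u,u'$ be the potentials of two solutions. By (T1) we may use
$\varphi=u'-u$ in \eqref{hess} for both. Subtracting,
\[
\int_\Delta f^{-3}\tr\big((\bH-\bH')(\bG'-\bG)\big)\,d\mu=0 .
\]
The matrix $\bH\bG'$ is diagonalizable with eigenvalues $\nu_1,\nu_2>0$, and the
trace above is $\sum_i(\nu_i+\nu_i^{-1}-2)\ge0$. So $\nu_1=\nu_2=1$ everywhere,
and $\bH=\bH'$.
\end{proof}

\section{Toric $4$-orbifolds with $b_2=2$}\label{s:quad}

We now assume that $b_2(M)=2$, which means that $\Delta$ is a quadrilateral.

\subsection{Ambitoric compactifications}
Let $\cB$ be the span of $1,x,y,xy$. For $a,b\in\cB$, the expression
\[
\ip{a,b}=ab_{xy}+ba_{xy}-a_xb_y-a_yb_x
\]
has zero derivatives, so it is a constant. In terms of the values $a_{ij}=a(i,j)$,
\begin{equation}\label{corners}
\ip{a,b}=a_{00}b_{11}+a_{11}b_{00}-a_{10}b_{01}-a_{01}b_{10}.
\end{equation}
This is the polarized determinant of $2\times2$ matrices. It is nondegenerate,
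and its null vectors are the products $a_1(x)a_2(y)$. The orthogonal complement of
$x-y$ consists of the symmetric elements of $\cB$.

The ambitoric metrics of \cite{ACG1}, listed in \cite[\S4.2]{AM}, are the
metrics of the form (T1) in which $\bG=\bG_{ij}d\mu_id\mu_j$ is
\begin{equation}\label{G}
\bG=\frac Dq\Big(\frac{dx^2}{A(x)}+\frac{dy^2}{B(y)}\Big)
\end{equation}
and $D$, $q$ and the momenta are as follows. Here $\kappa$ and $w$ denote
symmetric elements of $\cB$, with $\kappa$ fixed.
\[
\begin{array}{l|c|c|l}
\text{type}&D&q&\text{momenta}\\ \hline
\text{product}&1&1&x,\ y\\
\text{Calabi}&x&1&x,\ xy\\
\text{positive regular}&x-y&\kappa&w/\kappa\\
\text{negative regular}&\kappa&x-y&w/(x-y),\ \ \ip{w,\kappa}=0
\end{array}
\]
Inverting $\bG$ gives the torus parts of the metrics displayed in \cite{AM}. In
each row the affine functions of the momenta are exactly the quotients $a/q$ with
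$a\in D^\perp$.

\begin{defn}
A toric metric on $M$ is an \emph{ambitoric compactification} if it has one of
these four forms over $\Delta^0$, in coordinates which identify $\Delta$ with a
rectangle $[\alpha_0,\alpha_\infty]\times[\beta_0,\beta_\infty]$, where
$0<\beta_0<\beta_\infty<\alpha_0<\alpha_\infty$. The functions $D,q$ are to be
positive on the rectangle, and $A,B$ smooth on the closed intervals.
\end{defn}

The definition in \cite{AM} also lists positivity and boundary conditions on $A,B$
and an integrality condition. These express (T2) and the rationality of the
labels, so they hold for a metric which is defined on $M$.

\begin{lemma}\label{l:normal}
Let $(x,y)$ identify $\Delta$ with $Q=[0,1]^2$. Let $D,q\in\cB$ be positive on $Q$,
and suppose that the affine functions on $\Delta$ are the $a/q$ with $a\in D^\perp$.
Then a toric metric satisfying \eqref{G}, with $A,B$ smooth on $[0,1]$, is an
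ambitoric compactification.
\end{lemma}

\begin{proof}
Make a M\"obius change of $x$ with no pole on its interval, and multiply all elements
of $\cB$ by the denominator of the inverse change, taken positive. This preserves
$\cB$ and orthogonality, leaves quotients unchanged, and preserves the form of
\eqref{G}. The same holds for $y$. We may also exchange $x$ and $y$, and multiply $D$ or
$q$ by a positive constant. Note that $\ip{q,D}=0$, since $1=q/q$ is affine.

Suppose one of $D,q$, call it $a$, is not null. Then $\{a=0\}$ is the graph
$x=\gamma(y)$ of a M\"obius map. The arcs $[0,1]$ and $\gamma([0,1])$ of
$\R\mathrm P^1$ are disjoint, as $a>0$ on $Q$. So some M\"obius map $\tau$ sends them to
intervals $[\alpha_0,\alpha_\infty]$ and $[\beta_0,\beta_\infty]$ ordered as required.
In the coordinates $\tau(x),\tau(\gamma(y))$ the function $a$ vanishes on the
diagonal, so we may take $a=x-y$. The other function is orthogonal to it, hence
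symmetric. This is one of the two regular types.

If both are null, write $q=q_1(x)q_2(y)$ and pass to the coordinates $x/q_1(x)$ and
$y/q_2(y)$, so that $q=1$. Now $\ip{D,1}=\ip{D,D}=0$ says that $D$ is an affine
function of one variable, which we take to be $x$. Affine changes of $x$ and $y$ then
give $D=1$ or $D=x$, with the intervals in the required order.
\end{proof}

\subsection{Coordinates on the quadrilateral}
Let $v_{00},v_{10},v_{11},v_{01}$ be the vertices of $\Delta$ in counterclockwise
order, and put
\begin{equation}\label{lambda}
\lambda=\frac{f(v_{10})+f(v_{01})}{f(v_{00})+f(v_{11})}>0 .
\end{equation}
Define $X\colon Q\to\R^3$ by
\[
X=(1-x)(1-y)\,(1,v_{00})+x(1-y)\,(1,v_{10})+(1-x)y\,(1,v_{01})
+\lambda xy\,(1,v_{11}).
\]
Write $X=q\cdot(1,\mu)$, so that $q>0$ and $\mu$ maps $Q$ into $\Delta$. For a function
$\varphi$ on $\Delta$ set $\hat\varphi=q\cdot(\varphi\circ\mu)$, and let
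\[
p=\hat f,\qquad D=\det(X,X_x,X_y).
\]

\begin{lemma}\label{l:coords}
The function $D$ belongs to $\cB$ and is positive on $Q$. The map
$\mu\colon Q\to\Delta$ is a diffeomorphism with Jacobian $D/q^3$, and
$\varphi\mapsto\hat\varphi$ identifies the affine functions with $D^\perp$. The
elements $p,q,D$ of $\cB$ are mutually orthogonal.
\end{lemma}

\begin{proof}
From $X_{xx}=X_{yy}=0$ we get $D_{xx}=D_{yy}=0$, so $D\in\cB$. At a corner of $Q$, the
value of $D$ is the determinant of the values of $X$ at that corner, the next one and
the previous one. This is positive by convexity of $\Delta$, so $D>0$ on $Q$. Also
$D=q^3\det(\mu_x,\mu_y)$. Thus $\mu$ is a local diffeomorphism. It maps $\partial Q$
bijectively to $\partial\Delta$, and the interior to the interior. On the interior it
is therefore a proper covering map, and hence bijective.

By \eqref{corners} and the corner values of $D$ just described, $\ip{D,X}=0$ is
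Cramer's linear relation between the four vectors $X_{ij}\in\R^3$. So the three
components of $X$, which are independent, span $D^\perp$. This identifies the affine
functions, and shows that $p,q\in D^\perp$. Finally, \eqref{corners} gives
\[
\ip{p,q}=\lambda f(v_{00})+\lambda f(v_{11})-f(v_{10})-f(v_{01})=0.\qedhere
\]
\end{proof}

We use $(x,y)$ as coordinates on $\Delta$. For $a\in\cB$ and $z\in\R$ let
$n_z(a)=(x-z)\,a(z,y)\in\cB$. Evaluating the pairing at $x=z$ shows that
\begin{equation}\label{null}
\ip{n_z(a),n_z(a)}=0,\qquad\ip{n_z(a),a}=0 .
\end{equation}
The same holds with $x$ and $y$ exchanged. Taking $a=D$, we see that
\[
\ell_z=(x-z)D(z,y)/q,\qquad\ell'_z=(y-z)D(x,z)/q
\]
are affine functions on $\Delta$. Moreover
\begin{equation}\label{dl}
d\ell_z=(D/q)\,dx\ \text{ along }x=z,\qquad
d\ell'_z=(D/q)\,dy\ \text{ along }y=z .
\end{equation}

Let $E_1,\dots,E_4$ be the sides $x=0$, $x=1$, $y=0$, $y=1$ of $Q$, with length
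element $ds$. The labels of $\Delta$ are
\[
L_1=2\ell_0/\rho_1,\quad L_2=-2\ell_1/\rho_2,\quad
L_3=2\ell'_0/\rho_3,\quad L_4=-2\ell'_1/\rho_4
\]
for some positive numbers $\rho=(\rho_1,\dots,\rho_4)$. By \eqref{dl} and
$d\mu=Dq^{-3}dx\,dy$, we have $2\,d\sigma=\rho_jq^{-2}ds$ on $E_j$. Hence
$\Fut(\varphi)=F_{\rho,c_0}(\hat\varphi)$, where for any $(r,c)\in\R^4\times\R$ we put
\[
F_{r,c}(\psi)=\sum_{j=1}^4r_j\int_{E_j}\frac{\psi}{p^3}\,ds
-c\int_Q\frac{\psi\,qD}{p^5}\,dx\,dy .
\]

\subsection{Polynomial solutions}
Let $W$ be the space of triples $(A,B,c)$, where $c\in\R$ and $A(x),B(y)$ are
polynomials of degree at most $4$ vanishing at $0$ and $1$. It has dimension $7$. Put
\[
r(A,B)=\big(A'(0),-A'(1),B'(0),-B'(1)\big).
\]

\begin{lemma}\label{l:count}
If $\Fut$ vanishes on affine functions, there is $(A,B,c_0)\in W$ with
$r(A,B)=\rho$ such that, for all smooth $\varphi$ on $\Delta$,
\begin{equation}\label{rep}
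\Fut(\varphi)=\int_Q\frac{A\hat\varphi_{xx}+B\hat\varphi_{yy}}{p^3}\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $N\subset W$ be the kernel of the linear map
\[
\Phi(A,B,c)=p^5(Ap^{-3})_{xx}+p^5(Bp^{-3})_{yy}+c\,qD .
\]
We first show that $\dim N\ge2$. The space $p^\perp$ has dimension $3$, so its
symmetric square has dimension $6$. The pairing defines a linear form on this
symmetric square. It is nonzero, because an isotropic subspace of $\cB$ has dimension
at most $2$. Consequently the space of polynomials
\[
V=\operatorname{span}\{ab:\ a,b\in p^\perp,\ \ip{a,b}=0\}
\]
has dimension at most $5$. It contains $qD$ by Lemma~\ref{l:coords}. Since
$p_{xx}=0$,
\begin{equation}\label{key}
p^5\Big(\frac{(x-z)^4}{p^3}\Big)_{xx}
=12(x-z)^2\big(p-(x-z)p_x\big)^2=12\,n_z(p)^2,
\end{equation}
and this lies in $V$ by \eqref{null}. The powers $(x-z)^4$ span the polynomials of
degree at most $4$, so $p^5(Ap^{-3})_{xx}\in V$ for all $A$. The same argument applies
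to $B$. Thus $\Phi(W)\subset V$, and $\dim N\ge7-5=2$.

For $(A,B,c)\in N$ and $r=r(A,B)$, integrating by parts twice in $x$ and twice in $y$
gives
\begin{equation}\label{green}
\int_Q\frac{A\psi_{xx}+B\psi_{yy}}{p^3}\,dx\,dy=F_{r,c}(\psi)
\qquad\text{for all smooth }\psi .
\end{equation}
The left side vanishes for $\psi\in\cB$. So $(A,B,c)\mapsto(r(A,B),c)$ maps $N$ into
\[
N'=\{(r,c)\in\R^5:\ F_{r,c}=0\text{ on }D^\perp\}.
\]
This map is injective. Indeed, if $(r,c)=0$, then \eqref{green} for functions of $x$
alone gives $A(x)\int_0^1p^{-3}dy=0$, so $A=0$. Likewise $B=0$.

The three linear conditions defining $N'$ are independent. For suppose that
$a\in D^\perp$ is annihilated by every $F_{r,c}$. Then $\int_{E_j}ap^{-3}ds=0$ for each
$j$, so the affine function $a/q$ vanishes at an interior point of each of the four
edges of $\Delta$. Such points are not collinear, so $a=0$.

Hence $\dim N'=2$, and $N\to N'$ is bijective. The hypothesis says that
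$(\rho,c_0)\in N'$. Its preimage satisfies \eqref{rep} by \eqref{green}.
\end{proof}

\subsection{Classification}

\begin{thm}[{\cite[Thm.~5]{AM}}]\label{t:main}
Let $(M,\omega,\T)$ be a compact toric symplectic $4$-orbifold with $b_2(M)=2$ and
labelled quadrilateral $(\Delta,\bL)$, and let $f$ be a positive affine function on
$\Delta$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\Delta,\bL,f)$ is $K$-polystable.
\item[(ii)] There is a toric metric $g$ on $M$ for which $f^{-2}g$ is conformally
K\"ahler, Einstein--Maxwell.
\item[(iii)] There is an ambitoric compactification $g$ on $M$ for which $f^{-2}g$ is
conformally K\"ahler, Einstein--Maxwell.
\end{enumerate}
When they hold, the metric in {\rm(ii)} is unique up to equivariant isometry, and is
therefore an ambitoric compactification.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). Proposition~\ref{p:necessary} shows that (ii) implies (i),
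and gives uniqueness. Assume (i), and take $A,B$ from Lemma~\ref{l:count}.

\smallskip
\noindent\emph{Positivity.} For $0<z<1$ the function $\varphi=\max(\ell_z,0)$ is convex,
piecewise affine and not affine. We have $\hat\varphi=\max(x-z,0)\,D(z,y)$, which is
affine in $y$. Smoothing the first factor and passing to the limit in \eqref{rep} gives
\begin{equation}\label{crease}
0<\Fut\big(\max(\ell_z,0)\big)=A(z)\int_0^1\frac{D(z,y)}{p(z,y)^3}\,dy .
\end{equation}
So $A>0$ on $(0,1)$. Using $\ell'_z$, we find in the same way that $B>0$ on $(0,1)$.

\smallskip
\noindent\emph{The metric.} At the point $\mu\in\Delta^0$ with coordinates $(x,y)$, let
\[
u(\mu)=\int_{1/2}^x\frac{\ell_z(\mu)}{A(z)}\,dz
+\int_{1/2}^y\frac{\ell'_z(\mu)}{B(z)}\,dz .
\]
Both integrands vanish at the upper limit. Hence
\[
du=\int_{1/2}^x\frac{d\ell_z}{A(z)}\,dz+\int_{1/2}^y\frac{d\ell'_z}{B(z)}\,dz ,
\]
where $d\ell_z$ and $d\ell'_z$ are constant covectors on $\R^2$. Differentiating again
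and using \eqref{dl}, we see that $\Hess u$ is given by \eqref{G}. It is positive
definite, and its inverse
\[
\bH=\frac qD\big(A\,\mu_x\otimes\mu_x+B\,\mu_y\otimes\mu_y\big)
\]
is smooth on $\Delta$ and nonzero at the interior points of the edges. Near $x=0$ we have
\[
d\ell_0(\mu_x)=D/q+O(x),\qquad d\ell_0(\mu_y)=O(x),\qquad A=\rho_1x+O(x^2).
\]
Therefore $\bH(d\ell_0,\cdot)=O(x)$ and
\[
\bH(d\ell_0,d\ell_0)=\rho_1xD/q+O(x^2)=\rho_1\ell_0+O(x^2).
\]
This is \eqref{bc} for $L_1=2\ell_0/\rho_1$, and the other three edges are treated in
the same way. By (T2), $\bH$ defines a toric metric $g$ on $M$. By
Lemmas~\ref{l:normal} and~\ref{l:coords}, it is an ambitoric compactification.

\smallskip
\noindent\emph{The scalar curvature.} Since $q_{xx}=0$ and $(q\mu)_{xx}=0$, the chain
rule gives $\hat\varphi_{xx}=q\Hess\varphi(\mu_x,\mu_x)$ for every smooth $\varphi$, and
similarly for $y$. With $f=p/q$ and $d\mu=Dq^{-3}dx\,dy$, this yields
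\[
\frac{\tr(\bH\Hess\varphi)}{f^3}\,d\mu
=\frac{A\hat\varphi_{xx}+B\hat\varphi_{yy}}{p^3}\,dx\,dy .
\]
By \eqref{rep}, the left side of \eqref{parts} is therefore $\Fut(\varphi)$. Thus
$\int_\Delta(s_{\tilde g}-c_0)\varphi f^{-5}d\mu=0$ for all $\varphi$, and
$s_{\tilde g}=c_0$. This proves (iii).
\end{proof}

\section{Further observations}\label{s:further}

\subsection{Testing stability}
The construction used (i) only for the affine functions and for the two families
$\max(\ell_z,0)$ and $\max(\ell'_z,0)$, $0<z<1$. So, as in \cite{ACG2,AM}, these
functions suffice to test $K$-polystability. By \eqref{lambda} they can be written down
directly from the vertices of $\Delta$ and the values of $f$ there. When $\Fut$ vanishes
on affine functions, the equality in \eqref{crease} and its analogue for $B$ compute the
two polynomials from $\Fut$.

\subsection{Affine scalar curvature}
Let $\zeta$ be an affine function. Consider the equation $s_{\tilde g}=\zeta$, and
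replace $c_0$ by $\zeta$ in the integral defining $\Fut$. Write $f_{ij},\zeta_{ij}$ for
the values of $f,\zeta$ at $v_{ij}$, and suppose that
\[
\lambda=\frac{f_{10}\zeta_{01}+f_{01}\zeta_{10}}{f_{00}\zeta_{11}+f_{11}\zeta_{00}}
\]
is defined and positive. With this value in place of \eqref{lambda}, the elements
$p,\hat\zeta,D$ are mutually orthogonal. The proof of (i)$\Rightarrow$(iii) then applies
with $\hat\zeta D$ in place of $qD$ and $1$ in place of $c_0$.

For $f=1$, the number $\lambda$ is the ratio of the values of $\zeta$ at the midpoints of
the two diagonals. It is shown in \cite{ACG2} that for a relatively $K$-polystable
quadrilateral the extremal affine function is positive at both midpoints. Given that fact,
the argument above also yields the extremal K\"ahler metrics of \cite{ACG2}.

\end{document}
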